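\documentclass[12pt]{amsart}

\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{esint,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ep}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\LL}{\underline{L}}

\begin{document}

\title[Quenched Calder\'on-Zygmund estimates]{Quenched Calder\'on-Zygmund estimates by harmonic replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

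\begin{abstract}
We give a short proof of the quenched gradient $L^p$ estimate of Armstrong and Daniel for quasilinear elliptic equations with random coefficients. One Dirichlet problem for each level, together with H\"older's inequality, takes the place of the covering argument and the good-$\lambda$ iteration.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Informal summary of results}

This note concerns the integrability of the gradient of a solution of
\begin{equation} \label{e.pde}
-\nabla \cdot \a(\nabla u,x) = \nabla \cdot \f \quad \mbox{in} \ B_R \subseteq \Rd,
\end{equation}
where $\a$ is Lipschitz and uniformly monotone in its first argument, and is a stationary random field of finite range in its second. Armstrong and Daniel~\cite{AD} showed that, above the unit scale, the $L^p$ norm of $\f$ and the energy of $u$ control the $L^m$ norm of $\nabla u$ whenever $2<m<p$. The constant is random, with stretched exponential moments which are uniform in~$R$. Our purpose is to give a simpler proof.

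\smallskip

For periodic coefficients, estimates of this type are due to Avellaneda and Lin~\cite{AL1,AL2}. In the random case they are deduced from the large-scale Lipschitz estimate for the equation with $\f=0$, proved by Armstrong and Smart~\cite{AS} and, in the generality needed here, by Armstrong and Mourrat~\cite{AM}. The deduction in~\cite{AD} follows Caffarelli and Peral~\cite{CP}. A level set is covered by a Vitali family of balls, a comparison problem is solved in each ball, the balls are sorted into three classes, and the resulting good-$\lambda$ inequality is iterated with three coupled parameters. Later treatments of linear equations~\cite[Chapter~7]{AKM}, \cite{GNO}, \cite[Section~6]{DO} streamline this by averaging over balls of random radius. They still rest on a real-variable argument, such as Shen's lemma~\cite{Shen}, which is proved by a covering and a good-$\lambda$ inequality.

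\smallskip

We start from the same Lipschitz estimate as~\cite{AD} and make two observations. Let $H$ be the maximal function of $|\nabla u|^2$. The first observation is that there is no need to select disjoint balls. We take the union $U$ of \emph{all} the stopping balls at level~$t$ and solve the homogeneous equation once, in~$U$, with boundary values~$u$. If $v$ is the solution and $\K(x)$ is the random constant in the Lipschitz estimate, then $H(x) \lesssim \K(x) t$, up to a logarithm, at every point where the maximal function of $|\nabla u-\nabla v|^2$ is at most~$t$. The remaining points have measure at most $Ct^{-1}\int_U|\f|^2$. The second observation is that no smallness and no iteration are needed to use this bound. Since $m<p$, H\"older's inequality turns it into
\begin{equation*}
\|H\|_{L^{m/2}} \leq C \|\K\|_{L^q} \|H\|_{L^{m/2}}^{1-2/p}
\end{equation*}
for normalized data and some finite $q$, and it remains to divide. The only result from harmonic analysis that we use is the weak $L^1$ inequality of Hardy and Littlewood.

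\subsection{Statement of the main result}

The setting is that of~\cite{AD}. Let $d\geq2$ and $\Lambda\geq1$. We write $\Omega$ for the set of maps $\a\in L^\infty_{\mathrm{loc}}(\Rd\times\Rd;\Rd)$ such that, for all $\xi,\eta,x\in\Rd$,
\begin{gather*}
\a(0,x)=0, \qquad |\a(\xi,x)-\a(\eta,x)| \leq \Lambda|\xi-\eta|, \\
(\xi-\eta)\cdot\left(\a(\xi,x)-\a(\eta,x)\right) \geq \Lambda^{-1}|\xi-\eta|^2.
\end{gather*}
For a Borel set $U\subseteq\Rd$, the maps $\a\mapsto\int_U\a(\xi,x)\varphi(x)\,dx$, with $\xi\in\Rd$ and $\varphi\in C_c^\infty(\Rd)$, generate a $\sigma$--algebra $\F_U$. Translations act by $(T_y\a)(\xi,x):=\a(\xi,x+y)$. We are given a probability measure $\P$ on $(\Omega,\F_{\Rd})$ such that:
\begin{enumerate}
\item[(P1)] $\P$ is invariant under $T_z$ for every $z\in\Zd$;
\item[(P2)] $\F_U$ and $\F_V$ are independent whenever $\operatorname{dist}(U,V)\geq1$.
\end{enumerate}
Random variables may take the value $+\infty$ on a null set. The fields $\nabla u$ and $\f$ are extended by zero outside $B_R$. The normalized and the coarsened norms are
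\begin{equation*}
\|\varphi\|_{\LL^q(U)} := \left(\fint_U|\varphi|^q\right)^{\frac1q},
\qquad
\|\varphi\|_{\LL^q_1(U)} := \left(\fint_U\left(\fint_{B_1(x)}|\varphi|\right)^q dx\right)^{\frac1q},
\end{equation*}
and the coarsened maximal function is
\begin{equation*}
\M_1(\varphi)(x) := \sup_{r\geq1}\fint_{B_r(x)}|\varphi|.
\end{equation*}

\begin{theorem}[quenched $W^{1,p}$-type estimate] \label{t.main}
Let $2<m<p<\infty$, $s\in\left(0,\frac4m\right)$ and $R\geq10$. There are a constant $C(m,p,s,d,\Lambda)$ and a random variable $\Y_R\geq1$ with
\begin{equation} \label{e.intY}
\E\left[\exp\left(\Y_R^s\right)\right] \leq C
\end{equation}
which have the following property. If $\a\in\Omega$, $\f\in L^2(B_R;\Rd)$, $u\in H^1(B_R)$ solves~\eqref{e.pde} and
\begin{equation} \label{e.M}
M := \left(\fint_{B_R}|\nabla u|^2 + \left\||\f|^2\right\|_{\LL_1^{p/2}(B_R)}\right)^{\frac12} > 0,
\end{equation}
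then, with $k:=2/s$,
\begin{equation} \label{e.main}
\left\|\M_1\left(|\nabla u|^2\right)\right\|_{\LL^{m/2}(B_{R/2})}
\leq \Y_R^2 M^2 \log^{k}\left(2+|\log M|\right).
\end{equation}
The logarithmic factor can be omitted if $\a$ is positively homogeneous in~$\xi$.
\end{theorem}

Let us compare this with~\cite[Theorem~1.1]{AD}, which asserts, for $s<4/(m+2)$, that
\begin{equation} \label{e.AD}
\left\||\nabla u|^2\right\|_{\LL_1^{m/2}(B_{R/2})} \leq \Y_R^2M^2\log^k(2+M).
\end{equation}
The left side of~\eqref{e.AD} is at most that of~\eqref{e.main}. Thus, for $M\geq1$, Theorem~\ref{t.main} gives~\eqref{e.AD} with a larger range of $s$ and an iterated logarithm in place of the logarithm.

\smallskip

Two points need comment. First, in the statement printed in~\cite{AD} (we refer throughout to the arXiv versions of~\cite{AD,AM}), the definition of $M$ has $\int_{B_R}|\nabla u|^2$ where~\eqref{e.M} has the average. With that definition, \eqref{e.AD} holds for all values of $M$ with a deterministic constant, because $\fint_{B_1(x)}|\nabla u|^2\leq|B_1|^{-1}\int_{B_R}|\nabla u|^2$. The proof in~\cite{AD} uses the average, and this stronger reading is the one we adopt.

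\smallskip

Second, our logarithmic factor also grows as $M\to0$. Some growth is necessary: we show in Section~\ref{s.example} that, with the average in~\eqref{e.M}, the bound~\eqref{e.AD} can fail for small~$M$. The discrepancy comes from the form in which the Lipschitz estimate is quoted in~\cite{AD}. For any law under which that form is valid, our argument gives~\eqref{e.AD} for all~$M$; see Remark~\ref{r.allM}.

\section{Proof of Theorem~\ref{t.main}}

We call $v\in H^1(U)$ \emph{$\a$-harmonic} in an open set $U$ if $\nabla\cdot\a(\nabla v,x)=0$ in~$U$. As in~\cite{AD}, all that we take from homogenization theory is the following estimate for such functions.

\begin{theorem}[{\cite[Theorem~1.1]{AM}}] \label{t.lip}
Let $n\in(0,1)$. There is $C(n,d,\Lambda)\geq1$ such that, for every $\P$ satisfying~(P1) and~(P2), there is a random variable $\X\geq1$ with
\begin{equation} \label{e.intX}
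\E\left[\exp\left(\X^{dn}\right)\right]\leq C
\end{equation}
and the following property. If $r,t\geq1$ and $v$ is $\a$-harmonic in $B_r$ with $\fint_{B_r}|\nabla v|^2\leq t$, then
\begin{equation*}
\fint_{B_\ell}|\nabla v|^2\leq Ct \quad\mbox{whenever}\quad C\X\log(2+t)\leq\ell\leq\frac r2.
\end{equation*}
\end{theorem}

This is the finite range case of the cited theorem (see also~\cite[Remarks~1.2 and~1.3]{AM}), with zero right side and with the parameter $K_0$ there equal to one. By the Poincar\'e inequality, the quantity called $M$ in~\cite{AM} is then at most~$C\sqrt t$.

\smallskip

The passage from $\f=0$ to general $\f$ is deterministic. It is contained in the next proposition, which is proved in Section~\ref{s.replace}. We set
\begin{equation*}
\psi(t):=t\log^d(2+t).
\end{equation*}

\begin{proposition} \label{p.det}
Let $2<m<p<\infty$. There are $q(m,p)\in(1,\infty)$ and $C(m,p,d,\Lambda)$ for which the following is true. Let $R\geq10$, $\a\in\Omega$, and let $\K:B_{R/2}\to[1,\infty)$ be measurable. Suppose that, for all $x\in B_{R/2}$, all $r,t\geq1$ and every $\a$-harmonic function $v$ in $B_r(x)$,
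\begin{equation} \label{e.hyp}
\fint_{B_r(x)}|\nabla v|^2\leq t
\quad\implies\quad
\sup_{1\leq\rho\leq r}\fint_{B_\rho(x)}|\nabla v|^2\leq\K(x)\psi(t).
\end{equation}
Then every solution of~\eqref{e.pde} with $M\leq1$ satisfies
\begin{equation*}
\left\|\M_1\left(|\nabla u|^2\right)\right\|_{\LL^{m/2}(B_{R/2})} \leq C\|\K\|_{\LL^q(B_{R/2})}^{p/2}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Choose $\sigma\in(s,4/m)$, then $p_0\in(m,p]$ with $\sigma p_0<4$, and then $n\in(\sigma p_0/4,1)$. Constants depend only on $(m,p,s,d,\Lambda)$. Let $\X$ be given by Theorem~\ref{t.lip} and put $\X_x:=\X(T_{[x]}\a)$, where $[x]\in\Zd$ is the coordinatewise integer part of~$x$. We denote the left side of~\eqref{e.main} by~$N$.

\smallskip

\emph{Step 1.} We check that~\eqref{e.hyp} holds with $\K(x)=C\X_x^d$. Let $v$ satisfy the premise of~\eqref{e.hyp}, let $1\leq\rho\leq r$, and set $\ell:=C_1\rho\,\X_x\log(2+t)$ with $C_1$ a large constant. If $\ell\leq r/4$, then
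\begin{equation*}
B_\rho(x)\subseteq B_\ell([x])\subseteq B_{r/2}([x])\subseteq B_r(x),
\end{equation*}
and Theorem~\ref{t.lip}, applied in $B_{r/2}([x])$ with $2^dt$ in place of $t$, gives $\int_{B_\rho(x)}|\nabla v|^2\leq Ct\ell^d$. If $\ell>r/4$, the same bound follows from $\int_{B_r(x)}|\nabla v|^2\leq t|B_r|$. Now divide by~$|B_\rho|$.

\smallskip

\emph{Step 2.} We find a random variable $\cZ\geq1$ such that
\begin{equation} \label{e.unit}
\E\left[\exp\left(\cZ^\sigma\right)\right]\leq C
\qquad\mbox{and}\qquad
N\leq\cZ^2 \quad\mbox{whenever}\quad M\leq1.
\end{equation}
Replacing $p$ by $p_0$ does not increase~$M$. Proposition~\ref{p.det}, with exponents $(m,p_0)$, therefore gives the second assertion for
\begin{equation*}
\cZ:=CS^{p_0/4}, \qquad S:=\left(\fint_{B_{R/2}}\X_x^{dq}\,dx\right)^{\frac1q}.
\end{equation*}
The first follows from Jensen's inequality, as in~\cite{AD}. The function $\Phi(y):=\exp(y^{n/q})$ is increasing, and it is convex on $[y_0,\infty)$ for some $y_0(n,q)$. Hence
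\begin{equation*}
\exp(S^n)\leq\fint_{B_{R/2}}\Phi\left(\max\{y_0,\X_x^{dq}\}\right)dx \leq C+\fint_{B_{R/2}}\exp\left(\X_x^{dn}\right)dx.
\end{equation*}
The right side has expectation at most $C$ by~(P1) and~\eqref{e.intX}, and $\cZ^\sigma\leq C+S^n$ because $\sigma p_0/4<n$.

\smallskip

\emph{Step 3.} We pass to general $M$ by a union bound. For $j\in\Z$, the pair $(2^{-j}u,2^{-j}\f)$ solves~\eqref{e.pde} with the coefficients $2^{-j}\a(2^j\xi,x)$. These belong to $\Omega$, and their law satisfies~(P1) and~(P2). Applying~\eqref{e.unit} to this law, we obtain $\cZ_j\geq1$ such that $\E[\exp(\cZ_j^\sigma)]\leq C$, uniformly in $j$, and $N\leq4^j\cZ_j^2$ whenever $M\leq2^j$. The random variable
\begin{equation*}
W:=\sum_{j\in\Z}(1+|j|)^{-2}\exp\left(\cZ_j^\sigma\right)
\end{equation*}
satisfies $W\geq e$, $\E[W]\leq C$ and $\cZ_j^\sigma\leq\log W+2\log(1+|j|)$. Taking the $j$ for which $2^{j-1}<M\leq2^j$, we get
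\begin{equation*}
N\leq4M^2\cZ_j^2\leq C(\log W)^{2/\sigma}M^2\log^{2/s}\left(2+|\log M|\right).
\end{equation*}
This is~\eqref{e.main} with $\Y_R:=C(\log W)^{1/\sigma}$. Since $s<\sigma$, we have $\Y_R^s\leq C+\log W$, which gives~\eqref{e.intY}. If $\a$ is positively homogeneous, then~\eqref{e.unit} applies directly to $(u/M,\f/M)$ and gives $N\leq\cZ_0^2M^2\leq\Y_R^2M^2$.
\end{proof}

\begin{remark} \label{r.allM}
In~\cite[Theorem~2.1]{AD}, the Lipschitz estimate is quoted without the restriction $t\geq1$. Suppose that $\P$ is a law for which Theorem~\ref{t.lip} does hold for all $t>0$. Then so does~\eqref{e.hyp}, by Step~1. Since
\begin{equation*}
\log(2+M^2t)\leq C\log(2+M)\log(2+t),
\end{equation*}
the coefficients $M^{-1}\a(M\xi,x)$ satisfy~\eqref{e.hyp} with $\K(x)=C\X_x^d\log^d(2+M)$. Proposition~\ref{p.det}, applied to $(u/M,\f/M)$, now yields~\eqref{e.AD} for every $M>0$, with $\Y_R=C\cZ$ and $k=dp_0/2$.
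\end{remark}

\section{The replacement argument} \label{s.replace}

Several parts of the proof below have well-known ancestors. The stopping radius is the exit time used, for instance, by Acerbi and Mingione~\cite{AMi}. Modifying a function where the maximal function of its gradient is large is the idea of the Lipschitz truncation of Acerbi and Fusco~\cite{AF}, which Lewis~\cite{L} used to prove higher integrability. Here the Lipschitz extension is replaced by an $\a$-harmonic one. A single comparison function for each level also appears in the recent work of De~Filippis, Kuusi and Mingione~\cite{DKM}, where it is the solution of a penalized problem and serves to estimate derivatives of the flux. The last step is modeled on the usual proof of Doob's $L^p$ inequality.

\smallskip

Since $\M_1$ is dominated by the Hardy-Littlewood maximal operator, we have
\begin{equation} \label{e.weak}
\left|\left\{\M_1(\varphi)>t\right\}\right|\leq\frac{C(d)}t\int_{\Rd}|\varphi|.
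\end{equation}

\begin{proof}[Proof of Proposition~\ref{p.det}]
Constants depend only on $(m,p,d,\Lambda)$. Let $\mu$ be the normalized Lebesgue measure on $B_{R/2}$, and put
\begin{equation*}
H:=\M_1\left(|\nabla u|^2\right), \qquad \theta:=1-\frac2p.
\end{equation*}
Fix $t\geq4^d$ and let $E:=\{x\in B_{R/2}:H(x)>t\}$. The average of $|\nabla u|^2$ over $B_r(x)$ is continuous in $r$ and, since $M\leq1$, it is at most $(R/r)^d$. Each $x\in E$ therefore has a radius $r_x\in[1,R/4]$ such that
\begin{equation} \label{e.stop}
\fint_{B_{r_x}(x)}|\nabla u|^2=t
\qquad\mbox{and}\qquad
\fint_{B_\rho(x)}|\nabla u|^2\leq t \quad\mbox{for all}\ \rho\geq r_x.
\end{equation}
Define the open set
\begin{equation*}
U:=\bigcup_{x\in E}B_{r_x}(x)\subseteq B_{3R/4}.
\end{equation*}

\smallskip

\emph{Step 1.} We show that
\begin{equation} \label{e.level}
\left|\left\{x\in B_{R/2}:H(x)>3\K(x)\psi(4t)\right\}\right|\leq\frac Ct\int_U|\f|^2.
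\end{equation}
The set on the left is contained in $E$, so we may assume that $E$ is nonempty. Let $v\in u+H_0^1(U)$ be $\a$-harmonic in~$U$. It exists by uniform monotonicity, and no regularity of $\partial U$ is required. Put $w:=u-v$ in $U$ and $w:=0$ elsewhere. Testing the equations for $u$ and $v$ with $w$ gives
\begin{equation*}
\frac1\Lambda\int_U|\nabla w|^2\leq\int_U\left(\a(\nabla u,x)-\a(\nabla v,x)\right)\cdot\nabla w=-\int_U\f\cdot\nabla w,
\end{equation*}
and hence $\int|\nabla w|^2\leq\Lambda^2\int_U|\f|^2$.

Consider a point $x\in E$ at which $\M_1(|\nabla w|^2)(x)\leq t$. The function $v$ is $\a$-harmonic in $B_{r_x}(x)$, and $\fint_{B_{r_x}(x)}|\nabla v|^2\leq4t$ by~\eqref{e.stop}. It follows from~\eqref{e.hyp} that, for $1\leq\rho\leq r_x$,
\begin{align*}
\fint_{B_\rho(x)}|\nabla u|^2
&\leq2\fint_{B_\rho(x)}|\nabla v|^2+2\fint_{B_\rho(x)}|\nabla w|^2 \\
&\leq2\K(x)\psi(4t)+2t\leq3\K(x)\psi(4t).
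\end{align*}
Larger radii are handled by~\eqref{e.stop}, so $H(x)\leq3\K(x)\psi(4t)$. The set in~\eqref{e.level} is thus contained in $\{\M_1(|\nabla w|^2)>t\}$, and~\eqref{e.level} follows from~\eqref{e.weak}.

\smallskip

\emph{Step 2.} We show that
\begin{equation} \label{e.source}
\int_U|\f|^2\leq C|B_R|\,\mu\left(H\geq2^{-d}t\right)^\theta.
\end{equation}
As $U$ is a union of balls of radius at least one, $U\cap B_1(y)$ contains a ball of radius $\frac12$ for each $y\in U$. Fubini's theorem, H\"older's inequality and $M\leq1$ give
\begin{equation*}
\int_U|\f|^2\leq2^d\int_U\left(\fint_{B_1(x)}|\f|^2\right)dx\leq2^d|B_R|^{1-\theta}|U|^\theta.
\end{equation*}
It remains to bound $|U|$. If $y\in B_{r_x}(x)$, then $B_{r_x}(x)\subseteq B_{2r_x}(y)$, so $H\geq2^{-d}t$ in $U$ by~\eqref{e.stop}. The part of $U$ outside $B_{R/2}$ is dealt with by reflection. For $R/2<|y|<3R/4$, the point $y^*:=(R-|y|)y/|y|$ lies in $B_{R/2}$ and is closer than $y$ to every $x\in B_{R/2}$, since
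\begin{equation*}
|y-x|^2-|y^*-x|^2=(2|y|-R)\left(R-2x\cdot y/|y|\right)>0.
\end{equation*}
Thus $y\in U$ implies $y^*\in U$. The map $y\mapsto y^*$ is injective, and its Jacobian is at least $3^{1-d}$ in absolute value. Therefore
\begin{equation*}
|U|\leq C|U\cap B_{R/2}|\leq C|B_R|\,\mu\left(H\geq2^{-d}t\right),
\end{equation*}
which proves~\eqref{e.source}.

\smallskip

\emph{Step 3.} We conclude. Put $b:=m/2$ and $N:=\|H\|_{L^b(\mu)}$. This is finite because $H\leq R^d$, and we may assume $N\geq1$ because $\K\geq1$. By~\eqref{e.level},~\eqref{e.source} and Chebyshev's inequality,
\begin{equation} \label{e.tail}
\mu\left(H/\K>3\psi(4t)\right)\leq CN^{b\theta}\,t^{-(1+b\theta)} \quad\mbox{for every}\ t\geq4^d.
\end{equation}
The assumption $m<p$ says exactly that $b<1+b\theta$. Fix $\gamma\in(b,1+b\theta)$ and define $q$ by $\frac1q=\frac1b-\frac1\gamma$. Using~\eqref{e.tail} with $t=4^j$, we find
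\begin{equation*}
\int(H/\K)^\gamma\,d\mu\leq C+CN^{b\theta}\sum_{j\geq d}\psi(4^{j+2})^\gamma\,4^{-j(1+b\theta)}\leq CN^{\gamma\theta}.
\end{equation*}
By H\"older's inequality,
\begin{equation*}
N\leq\|\K\|_{L^q(\mu)}\|H/\K\|_{L^\gamma(\mu)}\leq C\|\K\|_{L^q(\mu)}N^\theta.
\end{equation*}
Since $1-\theta=2/p$, we obtain $N\leq C\|\K\|_{L^q(\mu)}^{p/2}$.
\end{proof}

\section{An example with small amplitudes} \label{s.example}

The proof of Theorem~\ref{t.main} is complete. This section only justifies the claim, made in the introduction, that the logarithmic factor in~\eqref{e.main} cannot in general be replaced by one which stays bounded as $M\to0$. A nonlinear coefficient field can contain infinitely many independent linear ones, each acting in its own range of~$|\xi|$. Some of them will reproduce the example of Meyers~\cite{Me} throughout~$B_R$.

\begin{proposition} \label{p.example}
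Let $d<m<p<\infty$. There are $\Lambda\geq1$, $c,\beta>0$ and a random coefficient field satisfying~(P1) and~(P2) with the following property. For every $R\geq10$, almost surely, there is a sequence of solutions $(u_j,\f_j)$ of~\eqref{e.pde} whose quantities $M_j$, defined by~\eqref{e.M}, are positive, tend to zero and satisfy
\begin{equation*}
\left\||\nabla u_j|^2\right\|_{\LL_1^{m/2}(B_{R/2})}\geq cR^\beta M_j^2.
\end{equation*}
\end{proposition}

For this field,~\eqref{e.AD} with $M$ as in~\eqref{e.M} would force $\Y_R^2\geq cR^\beta$ almost surely. This is incompatible with~\eqref{e.intY} when $R$ is large.

\begin{proof}
Fix $0<\alpha<1-d/m$, put $\kappa:=\alpha(\alpha+d-2)/(d-1)\in(0,1)$, and let
\begin{equation*}
A(x):=\kappa I+(1-\kappa)\frac{x\otimes x}{|x|^2}, \qquad h(x):=|x|^{\alpha-1}x_1,
\end{equation*}
with $A(0):=I$. A computation in polar coordinates shows that $h\in H^1_{\mathrm{loc}}(\Rd)$ is a weak solution of $\nabla\cdot A\nabla h=0$, and that $\alpha|x|^{\alpha-1}\leq|\nabla h|\leq|x|^{\alpha-1}$. With $\beta:=2-2\alpha-2d/m>0$, it follows that
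\begin{equation} \label{e.meyers}
\left\||\nabla h|^2\right\|_{\LL_1^{m/2}(B_{R/2})}\geq cR^{-2d/m}\geq cR^\beta\fint_{B_R}|\nabla h|^2.
\end{equation}

\smallskip

\emph{Step 1.} We construct the coefficients. Let $\Gamma:=d^{-1}\Zd$. Take independent, identically distributed $\Gamma$-valued random variables $\zeta_{j,z}$, indexed by $j\geq1$ and $z\in\Gamma$, which assume every value with positive probability. Set
\begin{equation*}
A_j(x):=A(x-z+\zeta_{j,z}) \quad\mbox{for}\ x\in z+[0,1/d)^d.
\end{equation*}
Choose $\ep_j\downarrow0$ and smooth functions $\chi_j:(0,\infty)\to[0,1]$, with disjoint compact supports accumulating only at zero, such that $|t\chi_j'(t)|\leq\kappa/2$ and $\chi_j=1$ on $[\ep_j/j,j\ep_j]$. In the variable $\log t$, these are widely spaced bumps of small slope. Define
\begin{equation*}
\a(\xi,x):=\xi+\sum_{j\geq1}\chi_j(|\xi|)\left(A_j(x)-I\right)\xi, \qquad \a(0,x):=0.
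\end{equation*}
For $\xi\neq0$, the derivative $D_\xi\a$ is the sum of a symmetric matrix between $\kappa I$ and $I$ and a matrix of norm at most $\kappa/2$. Hence $\a\in\Omega$ with $\Lambda=2/\kappa$. Its law satisfies~(P1) because $\Zd\subseteq\Gamma$, and~(P2) because the cubes have diameter less than one.

\smallskip

\emph{Step 2.} We construct the solutions. The events $\{A_j=A\ \mbox{in}\ B_R\}$ are independent and have the same positive probability, so almost surely infinitely many of them occur. For these $j$, put
\begin{equation*}
u_j:=\ep_jh, \qquad \f_j:=\ep_jA\nabla h-\a(\ep_j\nabla h,\cdot) \qquad\mbox{in}\ B_R.
\end{equation*}
This pair solves~\eqref{e.pde}. We have $|\f_j|\leq2\ep_j|\nabla h|$, and $\f_j=0$ wherever $1/j\leq|\nabla h|\leq j$. By dominated convergence,
\begin{equation*}
\ep_j^{-2}\left\||\f_j|^2\right\|_{\LL_1^{p/2}(B_R)}\leq\frac{1}{\ep_j^2|B_1|}\int_{B_R}|\f_j|^2\longrightarrow0.
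\end{equation*}
Thus $\ep_j^{-2}M_j^2\to\fint_{B_R}|\nabla h|^2$, and the claim follows from~\eqref{e.meyers} once $j$ is large.
\end{proof}

\end{document}
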